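# An Exact Replacement Theorem for Flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Local reasoning in the flow framework rests on a replacement theorem, which says when a region of a graph can be changed without changing the least-fixed-point flow in any surrounding graph. The known theorems give sufficient conditions. We give a necessary and sufficient condition, for every flow monoid and every class of continuous edge functions. Over every flow domain of Krishna, Shasha and Wies, it shows that one-node frames detect every unsafe update, and it yields the largest relation for which their Replacement Theorem holds. We derive closed forms for path counts, insets and bounds, and we characterize frame preservation in the separation algebra of Meyer, Wies and Wolff. In every nontrivial flow domain, some updates need a two-node footprint under our theorem and arbitrarily large footprints under those two earlier theorems.

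## 1. Introduction

The flow framework attaches to each node of a heap graph a value, its *flow*, defined as the least solution of equations over the graph. To reason locally, one must know when an update inside a region leaves the flow outside unchanged. Preserving the region's inflow and outflow is not enough. The update may close a cycle through the surrounding graph, along which the old flow supports only itself.

### Previous results

- **Krishna, Shasha and Wies [1]** construct a separation algebra of flow graphs over any ω-continuous semiring. Their Replacement Theorem applies when the update preserves the admissible inflows and the *capacity* (the sum of path weights) from every source of the region to every sink.
- **Krishna, Summers and Wies [2]** work over cancellative monoids and allow arbitrary solutions of the flow equation. Equal inflow and outflow then suffice, but the flow need not be unique. For effectively acyclic flows, which are unique, they again give a sufficient condition.
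- **Meyer, Wies and Wolff [3, Theorem 1]** prove the most general frame-preservation theorem for least flows that we know. They allow arbitrary continuous edge functions. They require the old and new regions to have *equal transfer functions* on all inflows below the actual one.
- **Context-aware separation logic [4]** relaxes this equality to handle updates that change the flow in a context known in advance.

We know of no earlier exact criterion for least flows.

### New results

**1. An exact theorem.** Theorem 2 reduces safety in all frames to a condition on scalar fixed points, one sink at a time. Over a semiring it takes the following form (Theorem 4). Let $a$ be the inflow. For a sink, let $b$ be its old outflow, and let $m,m'$ be the old and new vectors of capacities into it. The update is safe **if and only if**, for every sink and all vectors $c,n$,

$$c+bn=a\ \text{ and }\ \langle c,m\rangle\langle n,m\rangle^*=b\quad\Longrightarrow\quad\langle c,m'\rangle\langle n,m'\rangle^*=b. \tag{1}$$

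Here $\langle c,m\rangle=\sum_x c_xm_x$ and $\beta^*=\sum_{k\ge0}\beta^k$.

**2. Optimality in both existing algebras of least flows.** Theorem 5 gives the largest relation satisfying the Replacement Theorem of [1]. Theorem 9 characterizes frame preservation in the algebra of [3].

**3. Closed forms** (Section 5). Besides equality of the outflows, exactly the following is needed.

| Edge functions | Exact condition |
|---|---|
| all continuous functions | the transfer function does not decrease on inflows below $a$ |
| insets (sets of keys) | every key arriving at a source still reaches every sink it reached from there |
| finite path counts | no new *wire*: a source–sink pair joined by the only path that feeds that sink |

For finite path counts, the capacity matrix can therefore be replaced by a partial map from sinks to sources.

**4. Strictness and complexity** (Section 7). The gain in footprint size over [1] and [3] is unbounded. Over a finite monoid, safety is decidable in polynomial time for linear classes of edge functions, and can be coNP-complete for general ones.

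The proofs use Bekić's principle [5], as [3] does, together with a hybrid argument. Theorem 4 is a context lemma in the spirit of Milner [6]. The view that an interface should record exactly which frames a region composes with is taken from [2].

## 2. Setting

A *flow monoid* is a commutative monoid $(M,+,0)$ with a partial order such that $0$ is least, every ω-chain has a supremum, and $+$ is continuous. "Continuous" means monotone and preserving suprema of ω-chains. Fix any set $\mathcal E$ of continuous functions $M\to M$ that contains the zero function.

The *flow domains* of [1] are the semirings $D$ whose addition forms a flow monoid and whose multiplication is continuous. For them we take $\mathcal E=\{t\mapsto td: d\in D\}$. In [3], $\mathcal E$ is the set of all continuous functions.

A *graph* $G$ has a finite node set $X$, drawn from an infinite supply. It has an edge function $E_{xy}\in\mathcal E$ for each $x\in X$ and each node $y$, inside or outside $X$. All but finitely many edge functions are zero. For an *inflow* $u\in M^X$, the *flow* $\mathrm{fl}_G(u)$ is the least solution of

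$$f_y=u_y+\sum_{x\in X}E_{xy}(f_x)\qquad(y\in X).$$

The *transfer function* to a node $z\notin X$ is

$$T_{G,z}(u)=\sum_{x\in X}E_{xz}\big(\mathrm{fl}_G(u)_x\big).$$

A *sink* is a node outside $X$ that receives a nonzero edge. We write $te_z$ for the vector with entry $t$ at $z$ and $0$ elsewhere.

We use two standard facts.

- A continuous $F:M^I\to M^I$ has a least fixed point $\mu F$. It is the least $p$ with $F(p)\le p$, and it depends continuously on parameters.
- (Bekić [5].) Let $F(p,q)=(F_1(p,q),F_2(p,q))$ be continuous and put $\rho(p)=\mu q.F_2(p,q)$. Then $\mu F=(p_0,\rho(p_0))$, where $p_0=\mu p.F_1(p,\rho(p))$.

A *frame* for $G$ is a graph $K$ on a node set $Y$ disjoint from $X$, together with an inflow $c\in M^{X\cup Y}$. Write $\mathrm{fl}_{G\uplus K}(c)=(f,g)\in M^X\times M^Y$. The *local inflow* that the frame gives $G$ is the vector with entries $c_x+\sum_{y\in Y}E_{yx}(g_y)$ for $x\in X$. It is called the projection in [1].

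The next lemma is the usual decomposition of a flow along a boundary.

**Lemma 1.** Let $T=(T_{G,z})_{z\in Y}$. Define $S:M^Y\to M^X$ by $S(v)_x=c_x+T_{K,x}(c|_Y+v)$, and let $v^*=\mu(T\circ S)$. Then

$$f=\mathrm{fl}_G(S(v^*)),\qquad g=\mathrm{fl}_K(c|_Y+v^*),$$

and the local inflow is $S(v^*)$.

*Proof.* Since $v^*=T(S(v^*))$, the two right-hand sides form a solution of the flow equation of $G\uplus K$. So they lie above $(f,g)$.

Conversely, let $u$ be the local inflow and put $v_z=\sum_{x\in X}E_{xz}(f_x)$ for $z\in Y$. The vector $g$ solves the equation of $K$ with inflow $c|_Y+v$. Hence $\mathrm{fl}_K(c|_Y+v)\le g$ and $S(v)\le u$. Likewise $\mathrm{fl}_G(u)\le f$ and $T(u)\le v$. Thus $T(S(v))\le v$, so $v^*\le v$, and the right-hand sides lie below $(f,g)$.

The formula for $g$ gives $u=S(v^*)$. ∎

From now on, $G$ and $G'$ are graphs on the same node set $X$, with transfer functions $T_z$ and $T'_z$. We fix $a\in M^X$ and put $b_z=T_z(a)$.

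**Definition.** The update from $G$ to $G'$ is *safe at $a$*, written $G\leadsto_aG'$, if for every frame $(K,c)$ that gives $G$ local inflow $a$, the flows $\mathrm{fl}_{G\uplus K}(c)$ and $\mathrm{fl}_{G'\uplus K}(c)$ agree on $K$.

When they agree, the frame also gives $G'$ local inflow $a$. By Lemma 1, the new flow on $X$ is then $\mathrm{fl}_{G'}(a)$.

## 3. The exact replacement theorem

A *response* is a map $\sigma:M\to M^X$ of the form

$$\sigma(t)_x=c_x+T_{W,x}(d+te_w),$$

where $W$ is a graph disjoint from $X$, $w$ is a node of $W$, $d$ is an inflow of $W$, and $c\in M^X$. It describes how a frame reacts to flow received at a single node. Responses are continuous. Every constant map is a response, as one sees by taking $W$ without edges.

**Theorem 2 (Exact replacement).** For every $M$ and $\mathcal E$, we have $G\leadsto_aG'$ if and only if, for every $z\notin X$ and every response $\sigma$,

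$$\sigma(b_z)=a\ \text{ and }\ \mu(T_z\circ\sigma)=b_z\quad\Longrightarrow\quad\mu(T'_z\circ\sigma)=b_z. \tag{2}$$

For the constant response $a$, condition (2) says that $T'_z(a)=b_z$.

*Proof of necessity.* Assume $G\leadsto_aG'$. First take the frame consisting of the node $z$, without edges, with inflow $a$ on $X$ and $0$ on $z$. It shows that $T'_z(a)=b_z$.

Now let $\sigma$, given by $(W,w,d,c)$, satisfy the premise of (2). Delete the edges of $W$ whose targets lie outside $W$ and $X$. Rename its nodes so that $w=z$ and no other node of $W$ is a sink of $G$ or $G'$. Neither step changes $\sigma$.

Use $W$ as a frame, with inflow $c$ on $X$ and $d$ on $W$. In Lemma 1 we have $v^*=\mu(T_z\circ\sigma)e_z=b_ze_z$, so $G$ has local inflow $\sigma(b_z)=a$. By safety, $G'$ also has local inflow $a$. By Lemma 1, this inflow is $\sigma(t')$ with $t'=\mu(T'_z\circ\sigma)$. Therefore $t'=T'_z(\sigma(t'))=T'_z(a)=b_z$.

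*Proof of sufficiency.* Let $(K,c)$ be a frame on $Y$ that gives $G$ local inflow $a$. Let $S$ be as in Lemma 1 and put $b=(b_y)_{y\in Y}$. That lemma gives $\mu(T\circ S)=b$ and $S(b)=a$.

For $J\subseteq Y$, define $T^J:M^X\to M^Y$ by $T^J_y=T'_y$ for $y\in J$ and $T^J_y=T_y$ otherwise. We prove by induction on $|J|$ that

$$\mu(T^J\circ S)=b. \tag{3}$$

For $J=Y$, Lemma 1 then shows that both flows on $K$ equal $\mathrm{fl}_K(c|_Y+b)$, as required.

We know (3) for $J=\emptyset$. Assume it for $J$, and let $z\in Y\setminus J$. Write elements of $M^Y$ as $(t,q)$, where $t$ is the $z$-coordinate. Define

$$\rho(t)=\mu q.\ T^J(S(t,q))|_{Y\setminus\{z\}},\qquad\sigma(t)=S(t,\rho(t)).$$

*Claim: $\sigma$ is a response.* Let $L$ be the disjoint union of a copy of $G$ and a copy of $G'$, both on fresh nodes. Keep all internal edges of each copy. Of the edges leaving the copy of $G$, keep only those into $Y\setminus(J\cup\{z\})$. Of the edges leaving the copy of $G'$, keep only those into $J$.

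Obtain $\widetilde K$ from $K$ by adding, for each edge into a node $x\in X$, an edge with the same source and label into each copy of $x$. Let $d$ equal $c|_Y$ on $Y$ and $c|_X$ on each copy.

Apply Lemma 1 to $L$ with the frame $(\widetilde K,d+te_z)$. For a boundary vector $v$, both copies receive $S(v+te_z)$. The map whose least fixed point is $v^*$ therefore has $z$-component $0$ and $y$-component $T^J_y(S(v+te_z))$ for $y\ne z$. Its least fixed point is $(0,\rho(t))$. So the flow on $Y$ is $\mathrm{fl}_K(c|_Y+(t,\rho(t)))$.

The only edges from $W=L\uplus\widetilde K$ into $X$ are the original edges of $K$. Hence $c_x+T_{W,x}(d+te_z)=\sigma(t)_x$, which proves the claim.

The maps $T^J\circ S$ and $T^{J\cup\{z\}}\circ S$ differ only in their $z$-components. By Bekić's principle, their least fixed points are $(t_0,\rho(t_0))$ and $(t_1,\rho(t_1))$, where

$$t_0=\mu(T_z\circ\sigma),\qquad t_1=\mu(T'_z\circ\sigma).$$

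By (3), $(t_0,\rho(t_0))=b$. Thus $t_0=b_z$ and $\sigma(b_z)=S(b)=a$. Condition (2) now gives $t_1=t_0$, which proves (3) for $J\cup\{z\}$. ∎

The following sufficient condition is the easy part of the theory. Comparing transfer functions by a relation weaker than equality is an idea from [4].

**Corollary 3.** If $T'_z(a)=b_z$ and $T_z(u)\le T'_z(u)$ for all $z\notin X$ and all $u\le a$, then $G\leadsto_aG'$.

*Proof.* Assume the premise of (2) and let $t=\mu(T'_z\circ\sigma)$. Since $b_z$ is a fixed point of $T'_z\circ\sigma$, we have $t\le b_z$, and so $\sigma(t)\le a$. Then $T_z(\sigma(t))\le T'_z(\sigma(t))=t$, which gives $b_z\le t$. ∎

Call a function $e$ *additive* if $e(0)=0$ and $e(s+t)=e(s)+e(t)$. Call $\mathcal E$ *linear* if its members are additive, it contains the identity, and it is closed under sums, composition and pointwise suprema of ω-chains. Every flow domain gives a linear class. The class of all continuous additive functions is also linear.

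**Theorem 4 (One-node frames suffice).** Let $\mathcal E$ be linear, or the class of all continuous functions.

1. The responses are exactly the maps $\sigma(t)_x=c_x+n_x(t)$ with $c_x\in M$ and $n_x\in\mathcal E$.
2. If an update is unsafe at $a$, then a frame with one node witnesses this.
3. Over any flow domain $D$, we have $G\leadsto_aG'$ if and only if (1) holds for all $z\notin X$ and all $c,n\in D^X$. Here $b=b_z$, and $m_x,m'_x$ are the capacities from $x$ to $z$ in $G$ and $G'$.

*Proof.* (1) Each such map is realized by one node with zero inflow and an edge $n_x$ to each $x\in X$. The converse is immediate when $\mathcal E$ contains all continuous functions.

Let $\mathcal E$ be linear. The $k$-th iterate, starting from $0$, of the flow equation of a graph $W$ with inflow $u$ has $y$-component $\sum_vA^k_{vy}(u_v)$, where

$$A^0_{vy}=0,\qquad A^{k+1}_{vy}=\delta_{vy}\,\mathrm{id}+\sum_rE_{ry}\circ A^k_{vr}.$$

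These functions lie in $\mathcal E$ and increase with $k$. Taking suprema gives

$$T_{W,x}(u)=\sum_vm_{vx}(u_v)\quad\text{with }m_{vx}\in\mathcal E. \tag{4}$$

Hence $c_x+T_{W,x}(d+te_w)=(c_x+T_{W,x}(d))+m_{wx}(t)$, which has the required form.

(2) An unsafe update violates condition (2) for some response, which we can realize with one node. The necessity proof of Theorem 2 then uses only one-node frames.

(3) Over a flow domain, the functions in (4) are right multiplications by capacities. So $T_z(c+tn)=\langle c,m\rangle+t\langle n,m\rangle$, and similarly for $T'_z$. The least fixed point of $t\mapsto\alpha+t\beta$ is $\alpha\beta^*$. Thus condition (2) becomes (1). ∎

## 4. The largest replacement relation

A *flow graph* of [1] is a graph together with an equivalence class of inflows, where two inflows are equivalent if they induce the same flow. Equivalently, it is a pair $H=(G,f)$ such that

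$$\mathrm{In}(H)=\{a:\mathrm{fl}_G(a)=f\}$$

is nonempty. We omit node labels and the declared set of sinks, since neither affects flows or the definedness of composition.

Two flow graphs on disjoint nodes compose in [1] if some inflow of the union projects into both classes. By Lemma 1, this says that

$$H_1\bullet H_2=(G_1\uplus G_2,\ f_1\uplus f_2)$$

is defined exactly when the right-hand side is a flow graph. Lemma 1 also shows that every restriction of a flow graph to a subset of its nodes is a flow graph.

Call a relation $R$ between flow graphs on equal node sets a *replacement relation* if $H\,R\,H'$ implies:

- **(R1)** $\mathrm{In}(H)\subseteq\mathrm{In}(H')$.
- **(R2)** If $H\bullet H_0$ is defined, then so is $H'\bullet H_0$, and $(H\bullet H_0)\,R\,(H'\bullet H_0)$.

*Contextual extension* in [1] requires (R1) and equal capacities from every node $x$ such that $a_x\ne0$ for some $a\in\mathrm{In}(H)$. The Replacement Theorem of [1] says that it satisfies (R2).

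Define $H\sqsubseteq H'$ to mean that $\mathrm{In}(H)\subseteq\mathrm{In}(H')$ and that the criterion of Theorem 2 holds for every $a\in\mathrm{In}(H)$. Over a flow domain, that criterion is (1).

**Theorem 5.** The relation $\sqsubseteq$ is a replacement relation, and it contains every replacement relation.

*Proof.* We first show that $H\sqsubseteq H'$ is equivalent to the following statement.

> (†) Whenever $H\bullet H_0$ is defined, so is $H'\bullet H_0$, and $\mathrm{In}(H\bullet H_0)\subseteq\mathrm{In}(H'\bullet H_0)$.

Write $H=(G,f)$ and $H'=(G',f')$. Suppose $H\sqsubseteq H'$. Let $H_0=(K,g)$ and $c\in\mathrm{In}(H\bullet H_0)$. By Lemma 1, the local inflow $a$ of $G$ lies in $\mathrm{In}(H)$. By Theorem 2, the flow of $G'\uplus K$ under $c$ is $g$ on $K$ and $\mathrm{fl}_{G'}(a)=f'$ on $X$. This proves (†).

Suppose (†). The empty $H_0$ gives (R1). Let a frame $(K,c)$ give $G$ a local inflow $a\in\mathrm{In}(H)$, and let $g$ be the resulting flow on $K$. Then $H_0=(K,g)$ is a flow graph, and $c\in\mathrm{In}(H\bullet H_0)\subseteq\mathrm{In}(H'\bullet H_0)$. So the flow on $K$ is unchanged. Thus $G\leadsto_aG'$, and Theorem 2 gives $H\sqsubseteq H'$.

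Every replacement relation implies (†), by (R2) followed by (R1). It remains to check (R2) for $\sqsubseteq$. If $(H\bullet H_0)\bullet H_1$ is defined, then so is its restriction $H_0\bullet H_1$. Applying (†) with $H_0\bullet H_1$ proves (†) for the pair $H\bullet H_0$, $H'\bullet H_0$. ∎

## 5. Closed forms

Equality of outflows is necessary for safety, so **throughout this section we assume $T'_z(a)=b_z$ for all $z\notin X$**.

For $p\le q$ and $s\in M$, let $\mathrm{step}_s(p,q)$ send $t$ to $p$ if $t\le s$, and to $q$ otherwise. It is continuous, because a chain has supremum below $s$ exactly when all its members are below $s$.

**Theorem 6.** Suppose that $\mathcal E$ consists of all continuous functions, or that $+$ is the binary join and $\mathcal E$ consists of all continuous additive functions. Then $G\leadsto_aG'$ if and only if $T_z(u)\le T'_z(u)$ for all $z\notin X$ and $u\le a$.

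*Proof.* Sufficiency is Corollary 3. For necessity, let $u\le a$ and $s=T'_z(u)$, and suppose $T_z(u)\not\le s$. Put $\sigma(t)_x=\mathrm{step}_s(u_x,a_x)(t)$. In the first case this is a response by Theorem 4. In the second case it equals $u_x+\mathrm{step}_s(0,a_x)(t)$, and this step function is additive, so $\sigma$ is again a response.

Every fixed point $t$ of $T_z\circ\sigma$ satisfies $t\ge T_z(u)$. Hence $t\not\le s$, so $\sigma(t)=a$ and $t=b_z$. The premise of (2) therefore holds. But $s$ is a fixed point of $T'_z\circ\sigma$ and $b_z\not\le s$, so the conclusion fails. ∎

Over particular semirings there are fewer frames, and more updates can be safe. We treat two kinds of domain.

- **Path counting:** $D=\mathbb N\cup\{\infty\}$ with its usual operations and $0\cdot\infty=0$.
- **Absorptive chains:** $D$ is totally ordered, $+$ is the maximum, and $1$ is the greatest element. Examples are the Boolean semiring, the upper- and lower-bound domains of [1], and the min-plus semiring of nonnegative path lengths, each in its flow order.

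Let $m_{xz}$ be the capacity from $x$ to $z$ in $G$. Define the *critical sources* of $z$ by

$$C_z=\begin{cases}\{x:a_xm_{xz}\ne0\}&\text{for path counting,}\\ \{x:a_xm_{xz}=b_z\}&\text{for absorptive chains.}\end{cases}$$

Define $C'_z$ in the same way from $G'$.

**Theorem 7.** In both kinds of domain, $G\leadsto_aG'$ if and only if every $z$ with $b_z\ne0$ satisfies at least one of the following:

- (i) $a_x\ne b_z$ for some $x\in C'_z$;
- (ii) $C_z\subseteq C'_z$.

*Proof.* Fix $z$ and drop it from the notation. Call $(c,n)$ a *test* if $c+bn=a$. Say that $m$ *passes* it if $\langle c,m\rangle\langle n,m\rangle^*=b$. By Theorem 4, we must determine when $m'$ passes every test that $m$ passes.

Every test satisfies $b=\langle c,m\rangle+b\langle n,m\rangle$, and likewise for $m'$. If $b=0$, both least fixed points are $0$ and both vectors pass. So assume $b\ne0$.

*When does $m$ pass?* For path counting, put $\alpha=\langle c,m\rangle$ and $\beta=\langle n,m\rangle$, so that $b=\alpha+b\beta$. If $\alpha=0$, then $m$ fails. If $\alpha\ne0$, then either $\beta=0$ and $\alpha=b$, or $\beta\ge1$ and $b=\infty=\alpha\beta^*$. Thus $m$ passes if and only if $c_x\ne0$ for some $x\in C$.

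In an absorptive chain, every star equals $1$. Since $c_xm_x\le a_xm_x\le b$, the vector $m$ passes if and only if $c_xm_x=b$ for some $x\in C$.

The same descriptions hold for $m'$ and $C'$.

*Suppose (i) holds*, with witness $x$. For path counting, $0<a_x<b$, which forces $n_x=0$ in every test. In an absorptive chain, $a_x>b\ge bn_x$. In both cases $c_x=a_x$, so $m'$ passes every test.

*Suppose (ii) holds and (i) fails.* Let $m$ pass a test, with witness $x\in C\subseteq C'$. For path counting, $x$ is also a witness for $m'$. In an absorptive chain, $b=c_xm_x\le c_x\le a_x=b$. So $c_x=a_x$ and $c_xm'_x=b$, and $m'$ passes.

*Suppose both fail.* Set $(c_x,n_x)=(0,1)$ for $x\in C'$ and $(c_x,n_x)=(a_x,0)$ otherwise. This is a test, because $a_x=b$ on $C'$. Any element of $C\setminus C'$ witnesses that $m$ passes. But $m'$ fails, since $c$ vanishes on $C'$. ∎

For path counting, call $(x,z)$ a *wire* of $G$ if $C_z=\{x\}$ and $m_{xz}=1$. This means that exactly one path leads to $z$ from the nodes with nonzero inflow, and that it starts at $x$.

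**Corollary 8.**

1. For path counting with all $b_z$ finite, $G\leadsto_aG'$ if and only if every wire of $G'$ is a wire of $G$.
2. Over any product of flow domains, an update is safe if and only if it is safe in every component.
3. For the inset domain $(2^{\mathrm{Keys}},\cup,\cap)$, $G\leadsto_aG'$ if and only if $a_x\cap m_{xz}\subseteq m'_{xz}$ for all $x\in X$ and $z\notin X$.

*Proof.* (1) Let $0<b_z<\infty$. Since $b_z=\sum_{x\in C'_z}a_xm'_{xz}$, condition (i) fails exactly when $G'$ has a wire $(x,z)$. In that case $a_x=b_z$. Condition (ii) then says $C_z=\{x\}$, which forces $m_{xz}=1$.

(2) Tests and passing are defined componentwise, which gives sufficiency. A test violating (1) in one component extends to the product by taking $c=a$ and $n=0$ in all other components.

(3) The inset domain is a product of Boolean semirings, one for each key. In the Boolean semiring, (i) never holds when $b_z=1$, and (ii) says $a_xm_{xz}\le m'_{xz}$ for all $x$. When $b_z=0$, this inequality holds automatically. ∎

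These results cover the domains of both case studies in [1]: a product of two path counts for the Harris list, and insets for dictionaries.

## 6. Exact frame preservation in the algebra of Meyer, Wies and Wolff

The algebra of [3] records which outside node supplies each part of the inflow. This restricts the possible frames, so exactness there needs its own proof.

In [3], $M$ is ordered by $s\le t\iff\exists r.\ s+r=t$, and all continuous edge functions are allowed. A flow graph is a triple $h=(X,E,\mathit{in})$, where $\mathit{in}(y,x)\in M$ is given for $y\notin X$ and $x\in X$. Its flow is the least flow for the inflow $x\mapsto\sum_y\mathit{in}(y,x)$. Its outflow is $\mathit{out}(x,y)=E_{xy}(\mathit{flow}(x))$.

Flow graphs $h$ and $k$ are composable, written $h\#k$, if:

- their node sets are disjoint;
- between the two graphs, the outflow of each equals the inflow of the other, edge by edge;
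- the least flow of $h\uplus k$, under the remaining outside inflow, is the union of their flows.

Let $h$ and $h'$ have the same node set $X$. For an inflow matrix $u$, let $T_z(u)$ and $T'_z(u)$ be their total outflows to $z$ under $u$. Let

$$N(u)=\{y:u(y,\cdot)\ne h.\mathit{in}(y,\cdot)\}.$$

Call $u$ *feasible* if $u\le h.\mathit{in}$, the set $N(u)$ is finite, and for no $y\in N(u)$ is $T'_y(u)$ a greatest element of $M$.

**Theorem 9.** The implication $h\#k\Rightarrow h'\#k$ holds for all $k$ if and only if

- $h.\mathit{in}=h'.\mathit{in}$ and $h.\mathit{out}=h'.\mathit{out}$, and
- $T_z(u)\le T'_z(u)$ for every $z\notin X$ and every feasible $u$.

By comparison, [3, Theorem 1] assumes equal inflows and equal outflows on each edge for every $u\le h.\mathit{in}$.

*Proof of sufficiency.* Write $\mathit{in}=h.\mathit{in}$. Let $h\#k$, where $k$ has nodes $Y$ and flow $\varphi$. The boundary values of $h'$ and $k$ match, so their flows together solve the equation of $h'\uplus k$. Its least solution $(f',\psi)$ therefore has $\psi\le\varphi$.

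Put $u(y,x)=k.E_{yx}(\psi_y)$ for $y\in Y$, and $u(y,x)=\mathit{in}(y,x)$ otherwise. Then $u\le\mathit{in}$. By Lemma 1, $f'$ is the flow of $h'$ under $u$. If $y\in N(u)$, then $y\in Y$ and $T'_y(u)\le\psi_y<\varphi_y$. So $u$ is feasible.

Let $f$ be the flow of $h$ under $u$. Since $T_y(u)\le T'_y(u)$ for all $y\in Y$, the flow operator of $h\uplus k$ maps $(f,\psi)$ below itself. Hence $\varphi\le\psi$. Thus $\psi=\varphi$, $u=\mathit{in}$, and $f'$ is the flow of $h'$. This proves $h'\#k$.

*Proof of necessity.* Given $y\notin X$, take the one-node flow graph on $y$ with constant edge functions $\mathit{in}(y,x)$ and inflows $h.\mathit{out}(x,y)$, for $x\in X$. It composes with $h$, and hence with $h'$. This proves the first condition.

Suppose $u$ is feasible. Put $s_y=T'_y(u)$, and suppose $T_z(u)\not\le s_z$ for some $z$. For each $y\in N(u)$, feasibility lets us choose $r_y\not\le s_y$. Define $k$ on $Y=N(u)\cup\{z\}$, with inflows $h.\mathit{out}(x,y)$ from $X$, no other inflow, and the following edges:

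$$E_{yx}=\mathrm{step}_{s_y}\big(u(y,x),\mathit{in}(y,x)\big)\qquad(y\in Y,\ x\in X),$$

$$E_{zy}=\mathrm{step}_{s_z}(0,r_y)\qquad(y\in Y\setminus\{z\}).$$

The flow of $k$ at $z$ is $\varphi_z=T_z(\mathit{in})\ge T_z(u)$, so $\varphi_z\not\le s_z$. At $y\ne z$ it is therefore $\varphi_y=T_y(\mathit{in})+r_y\not\le s_y$. So the outflow of $k$ matches $\mathit{in}$.

In the least flow of $h\uplus k$, the region $X$ receives at least $u$. Hence the flow at $z$ is at least $T_z(u)$, and the flow at each other $y\in Y$ is at least $r_y$. All step functions then take their upper values. So $X$ receives $\mathit{in}$, and the flow is the union of the flows of $h$ and $k$. Thus $h\#k$.

In $h'\uplus k$, the flow of $h'$ under $u$, together with $(s_y)_{y\in Y}$, solves the flow equation. The least flow at $z$ is therefore at most $s_z$, and differs from $\varphi_z$. So $h'\#k$ fails. ∎

The weaker conditions for restricted classes $\mathcal E$ can also be used in this algebra. Suppose $h$ and $h'$ have equal inflow and outflow matrices, and the update is safe at the summed inflow. Then the definition of safety gives $h\#k\Rightarrow h'\#k$ for every $k$ with edge functions in $\mathcal E$.

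## 7. Strictness and complexity

Given an update of a graph with a fixed inflow, a *footprint* under a criterion is a set of nodes that contains every node whose outgoing edges change, and on which the restricted update satisfies the criterion.

**Proposition 10.** Let $\ell\ge1$.

1. Suppose $M\ne\{0\}$ and $\mathrm{id}\in\mathcal E$. Some update has a safe footprint of two nodes, while every footprint under the criteria of [1] or [3] has at least $\ell+1$ nodes.
2. For path counting, some update has a safe footprint of four nodes, while every footprint under those criteria has at least $2\ell+1$ nodes. This bound persists if equality of transfer functions is weakened to an inequality in either direction.

*Proof.* All edges below carry the identity.

(1) Choose $d\ne0$ and let $\omega$ be the supremum of $d,\ d+d,\ d+d+d,\dots$. Then $\omega\ne0$ and $\omega+\omega=\omega$. Take a path $q_0\to q_1\to\dots\to q_\ell$ and edges $q_0\to w\to z$, where $z$ lies outside the graph. Give $q_0$ inflow $\omega$. The update adds the edge $q_\ell\to w$.

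On $\{q_\ell,w\}$, the local inflow is $(\omega,\omega)$. We have $T_z(u)=u_w\le u_w+u_{q_\ell}=T'_z(u)$, with equality at that inflow. So the update is safe by Corollary 3. It also satisfies the conditions of Theorems 5 and 9: the old inflow class is a singleton, and the boundary values are unchanged.

Now let a set contain $q_\ell$ but omit some $q_i$, and take $i$ maximal. Then $q_{i+1}$ has local inflow $\omega$. Under this inflow alone, the old region emits nothing, while the new region emits $\omega$ to $w$ or $z$. Both earlier criteria fail.

(2) Take a root $r$ with inflow $1$, and two otherwise disjoint paths of length $\ell$ from $r$, ending at $s_1$ and $s_2$. For $i=1,2$, add a node $p_i$ and edges $r\to p_i$, $s_i\to p_i$ and $p_i\to z_i$, where $z_i$ lies outside the graph. The update swaps the targets of $s_1$ and $s_2$.

On $\{s_1,s_2,p_1,p_2\}$, every node has local inflow $1$ and both outflows remain $2$. There are no wires, so the update is safe by Corollary 8.

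Now let a set contain $s_1$ and $s_2$ but omit a node of the path from $r$ to $s_1$. The successor of the last omitted node has local inflow $1$. This unit leaves the set at $p_1$ or $z_1$ before the update, and at $p_2$ or $z_2$ after it. So the transfer functions are incomparable. The same argument applies to the other path. ∎

**Theorem 11.** Let $M$ be finite, with functions given by tables.

1. If $\mathcal E$ is linear, then $G\leadsto_aG'$ is decidable in time polynomial in the size of the graphs, $|M|$ and $|\mathcal E|$. In particular, this covers all finite flow domains.
2. If $M$ is fixed and $\mathcal E$ contains all monotone functions, the problem is in coNP. It is coNP-complete for $M=\{0,1,2\}$ with addition truncated at $2$.

*Proof.* A flow is computed by at most $|X||M|$ rounds of iteration.

(1) Fix a sink $z$ of $G$ or $G'$, and compute the functions $m_x(t)=T_z(te_x)$ and $m'_x(t)=T'_z(te_x)$. By Theorem 4 and (4), we must examine all choices $(c_x,n_x)\in M\times\mathcal E$ with $c_x+n_x(b_z)=a_x$. The two fixed points in (2) depend only on the quadruple

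$$\sum_{x\in X}\big(m_x(c_x),\ m_x\circ n_x,\ m'_x(c_x),\ m'_x\circ n_x\big)\in(M\times\mathcal E)^2.$$

The choices for different $x$ are independent. Scan $X$, maintaining the set of attainable partial sums, which has at most $|M|^2|\mathcal E|^2$ elements. Then check (2) for each final quadruple.

(2) By Theorem 6, an unsafe update is witnessed by unequal outflows, or by a pair $(z,u)$ with $u\le a$ and $T_z(u)\not\le T'_z(u)$. This gives membership in coNP.

For hardness we use the standard reduction from unsatisfiability to implication between monotone formulas. Let $\Phi$ be a nonempty CNF without empty clauses. Treat its literals $p_i,\bar p_i$ as independent inputs, so that $\Phi$ becomes monotone. Put $\Psi=\bigvee_i(p_i\wedge\bar p_i)$. Then $\Phi$ implies $\Psi$ exactly when the original CNF is unsatisfiable.

Build one graph containing circuits with binary gates for both formulas, with a node for each input and each gate. Edges leaving inputs and OR gates carry the indicator function of $t\ge1$. Edges leaving AND gates carry the indicator function of $t\ge2$. Parallel edges are added together. Let $a$ be $1$ on the inputs and $0$ elsewhere.

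In $G$, connect the output of $\Phi$ to an outside node $z$. In $G'$, connect the output of $\Psi$ instead. The inflows $u\le a$ are the truth assignments to the inputs, and $T_z(u)=\Phi(u)$ and $T'_z(u)=\Psi(u)$. Both equal $1$ at $a$. By Theorem 6, the update is safe exactly when $\Phi$ implies $\Psi$. ∎

## 8. Scope

As in [1] and [3], an update keeps the node set of its region, so newly allocated nodes are treated as already present. Safety quantifies over all frames with edge functions in $\mathcal E$. If frames are known to satisfy further invariants, our criteria remain sufficient but need not be necessary.
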